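\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\ceil[1]{\lceil#1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof of the rainbow girth bound for matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cycle in an edge-colored graph is \emph{rainbow} if no color appears on it twice. Aharoni and Guo proved that if an $n$-vertex graph has $n$ color classes, each a matching of size~$2$, then it has a rainbow cycle of length $O(\log n)$. The earlier proofs combine a random choice with the theorem of Bollob\'as and Szemer\'edi on the girth of sparse graphs. We give a short, self-contained proof that uses neither: it takes one minimal vertex set and grows a rainbow tree inside it. We also show that $\alpha n$ matchings suffice for every $\alpha>7/8$, and do not suffice for $\alpha<4/5$.
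\end{abstract}

\section{Introduction}

Let $G$ be a graph with colored edges. A subgraph of $G$ is \emph{rainbow} if it has at most one edge of each color. The length of a shortest rainbow cycle is the \emph{rainbow girth} of $G$, denoted $rg(G)$; it is infinite if there is no such cycle. We write $\log$ for $\log_2$.

Caccetta and H\"aggkvist~\cite{CH} conjectured that an $n$-vertex digraph with all out-degrees at least $k$ has a directed cycle of length at most $\ceil{n/k}$. If each arc is colored by its tail, then the directed cycles are exactly the rainbow cycles of the underlying graph. Their conjecture is therefore a special case of the following one, due to Aharoni~\cite{ADH}.

\begin{conjecture}\label{conj}
If an $n$-vertex graph $G$ has $n$ color classes, each with at least $k$ edges, then $rg(G)\le\ceil{n/k}$.
\end{conjecture}

The case $k=2$ was settled by DeVos et al.~\cite{DeVos}. Hompe and Huynh~\cite{HH} proved the conjecture up to an additive term depending on $k$, and Hao, Lei, Liu and Xu~\cite{HLLX} replaced that term by an absolute constant.

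In colorings that come from digraphs the color classes are stars. Aharoni and Guo~\cite{AG} discovered that matchings behave very differently: $n$ matchings of size $2$ already force $rg(G)=O(\log n)$. This order of magnitude is best possible~\cite{Guo2}, and extensions to mixed families appear in~\cite{CGH,Guo1,Guo2}. We know of three earlier proofs. Each finds a rainbow subgraph with $\Omega(n)$ more edges than vertices, and then quotes the girth bound of Bollob\'as and Szemer\'edi~\cite{BS} to obtain the cycle. The subgraph is found

(a) from a random vertex set, using the inequalities of Chernoff and Chebyshev~\cite{AG};

(b) from a random vertex set, using only expectations, in a proof of Guo~\cite[Section~3.1.1]{Guo1} inspired by a discussion with Warnke; or

(c) from a random edge of each matching, using convexity to count isolated vertices, in a proof of Krivelevich~\cite[Appendix~A]{Guo1}.

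The simplest of these are (b) and (c). The proof below dispenses with both of their ingredients, the random choice and the girth theorem. It consists of adding two linear inequalities and running a breadth-first search, and it quotes no other result.

\section{Rainbow girth for matchings}

We prove the theorem of Aharoni and Guo~\cite[Theorem~2.1]{AG} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with $n$ color classes, each a matching of size $2$. Then $rg(G)\le 20\log n$.
\end{theorem}

\begin{remark}
The same bound holds for larger matchings, since edges may be discarded. We have not optimized the constant, and for large $n$ the route through~\cite{BS} gives a smaller one.
\end{remark}

In an edge-colored graph $H$, say that a color \emph{meets} a vertex set $B$ if some edge of $H$ of this color has at least one endpoint in $B$. For $q>1$, call $H$ \emph{$q$-expanding} if $V(H)\neq\emptyset$ and every $B\subseteq V(H)$ is met in $H$ by at least $q|B|$ colors. Theorem~\ref{thm:main} is a combination of two statements.

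\begin{theorem}\label{thm:expand}
Every graph $G$ as in Theorem~\ref{thm:main} has a $\frac{13}{12}$-expanding subgraph.
\end{theorem}

\begin{theorem}\label{thm:grow}
If $H$ is $q$-expanding and has at most $n$ vertices, then $rg(H)\le 2\ceil{\log_q n}+1$.
\end{theorem}

Indeed, $(13/12)^9>2$ and $n\ge4$, so together they give $rg(G)\le 18\log n+3\le 20\log n$.

Passing to a minimal dense subgraph to obtain expansion is a standard device. The new point is to measure density so that a color which loses one of its two edges loses only a quarter of its weight. These weights take the place of the survival probabilities in (a) and (b). Theorem~\ref{thm:grow} is a colored form of the classical ball-growing argument (see, e.g.,~\cite{Awerbuch}). Its step of attaching one edge of each new color also appears in~\cite[proof of Lemma~4.2]{HH}.

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
For $U\subseteq V(G)$, give a color weight $4$ if both its edges lie inside $U$, weight $3$ if exactly one does, and weight $0$ otherwise. Let $w(U)$ be the total weight. Since $w(V(G))=4n$, there is a minimal nonempty set $U$ with $w(U)\ge4|U|$. Let $H=G[U]$. By minimality, deleting a set $B$ from $U$ lowers $w$ by at least $4|B|$, and by strictly more if $\emptyset\ne B\ne U$. As $w(U)>0$, we have $|U|\geq 2$, so deleting any one vertex lowers $w$ by at least $5$.

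Call a color \emph{single} or \emph{double} according as it has one or two edges in $H$. Suppose that $B\subseteq U$ is met in $H$ by $s$ single and $d$ double colors. Deleting $B$ affects only these colors, so
\begin{equation}\label{eq:set}
3s+4d\ge 4|B|.
\end{equation}
Deleting just one vertex $v$ costs $3$ for each single color at $v$. It costs only $1$ for each double color at $v$, because that color is a matching and its other edge survives. Now sum over $v\in B$. A single color is counted at most twice and a double color at most four times, so
\begin{equation}\label{eq:vertex}
6s+4d\ge 5|B|.
\end{equation}
Adding twice \eqref{eq:set} to \eqref{eq:vertex} gives $12(s+d)\ge13|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
Let $T_0$ consist of one vertex $x$ of $H$. Obtain $T_{r+1}$ from $T_r$ as follows: for each color that meets $V(T_r)$ and is not used in $T_r$, add one edge of that color with an endpoint in $V(T_r)$, together with its other endpoint. Then $T_r$ is rainbow, all its vertices are within distance $r$ of $x$ in $T_r$, and
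\[
|E(T_{r+1})|\ge q\,|V(T_r)|.
\]
Let $k=\ceil{\log_q n}$, which is positive since $H$ has an edge. A tree has more vertices than edges, so if $T_1,\dots,T_k$ were all trees we would have $|V(T_k)|>q^k\ge n$. Hence some $T_r$ with $r\le k$ has an edge outside its breadth-first search tree rooted at $x$. This edge closes a cycle of length at most $2k+1$, which is rainbow because it lies in $T_r$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Fewer than $n$ matchings}

Aharoni and Guo~\cite{AG} also proved a logarithmic bound for $\alpha n$ matchings when $\alpha>3\sqrt6/8\approx0.9186$. Theorem~\ref{thm:grow} yields a wider range, at the price of quoting Tur\'an's theorem~\cite{Turan}: a graph with $n$ vertices and at most $e$ edges has an independent set of size at least $n^2/(2e+n)$. We apply it to the four pairs of vertices that cover a matching of size $2$. These pairs were used for the same purpose, deleting vertices without losing a color, in~\cite[Claim~4.1]{HH} and~\cite[Lemma~3.1]{HLLX}.

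\begin{theorem}\label{thm:alpha}
Let $\alpha>7/8$ and $q=\alpha+1/8$. If an $n$-vertex graph $G$ has $m\ge\alpha n$ color classes, each a matching of size $2$, then $rg(G)\le2\ceil{\log_q n}+1$.
\end{theorem}

\begin{proof}
Form an auxiliary graph on $V(G)$ by taking the edges $xu,xv,yu,yv$ for each color class $\{xy,uv\}$. It has at most $4m$ edges, and hence an independent set $I$ with $|I|\ge n^2/(8m+n)$. The set $I$ cannot intersect both edges of a color class. Thus all $m$ colors appear in $G-I$, while
\[
|V(G)\setminus I|\le\frac{8mn}{8m+n}=\frac{m}{m/n+1/8}\le\frac mq .
\]
So there is a minimal nonempty set $U$ such that at least $q|U|$ colors appear in $G[U]$. By minimality, deleting a set $B\subseteq U$ removes at least $q|B|$ of these colors, and each of them meets $B$ in $G[U]$. Therefore $G[U]$ is $q$-expanding, and Theorem~\ref{thm:grow} applies.
\end{proof}

Aharoni and Guo asked for the threshold value of $\alpha$ for a logarithmic bound, and observed that it is at least $1/2$. In fact it is at least $4/5$. Take $K_{2,3}$ with parts $\{x,y\}$ and $\{z_0,z_1,z_2\}$, and with the three color classes $\{xz_i,yz_{i+1}\}$, indices modulo $3$. Its only cycles are the $4$-cycles $xz_iyz_{i+1}$, and each of them repeats a color. Place $t$ disjoint copies in a row, with disjoint sets of colors, and join every two consecutive copies by a matching of size $2$ in a new color. Each joining matching is an edge cut, so a cycle that uses one of its edges uses both. We obtain $4t-1$ matchings on $5t$ vertices with no rainbow cycle at all. The threshold thus lies between $4/5$ and $7/8$, and we do not know its exact value.

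\end{document}
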